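\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Tc}{\mathcal T}
\DeclareMathOperator{\xc}{xc}

\begin{document}
\title{Extension complexity of order and chain polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B05; Secondary 06A07, 05C17, 90C57}
\keywords{chain polytope, order polytope, extension complexity, perfect graph, clique--stable set separation}

\begin{abstract}
We prove that the order and chain polytopes of an $n$-element poset, and hence the stable set polytope of a perfect graph, can have extension complexity $n^{3/2-o(1)}$. For the underlying problem of separating chains from antichains, the exponent $3/2$ is exact.
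\end{abstract}
\maketitle

\section*{Introduction}
Stanley \cite{Stanley} attached to a finite poset $P$ the order polytope $\Oc(P)$ and the chain polytope $\Cc(P)$. Hibi and Li \cite{HL} traced the difference between their facet numbers to the poset $X$, which consists of a centre with two incomparable elements below it and two above it. When $X$ is absent, they sort the elements into ``down'' and ``up'' elements and obtain a unimodular equivalence. Fourier \cite{Fourier} has since compared the face numbers in all dimensions.

An $X$ can also be used to save facets. If each of $a$ elements is covered by each of $b$ others, then inserting a centre between them replaces $ab$ facets of the order polytope by $a+b$, and the old polytope is a projection of the new one. The least number of facets attainable by any such lifting is the extension complexity. Yannakakis \cite{Yann} showed that it is $n^{O(\log n)}$ for the stable set polytope of a perfect graph on $n$ vertices, and $O(n^{2})$ for a comparability graph, that is, for $\Cc(P)$. For bipartite graphs, Aprile, Faenza, Fiorini, Huynh and Macchia \cite{AFFHM} proved that the worst case lies between $\Omega(n\log n)$ and $O(n^{2}/\log n)$. To our knowledge their lower bound is the best known even for perfect graphs, and it has been open whether $n^{1+o(1)}$ facets always suffice.

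We show that they do not: $n^{3/2}/(\log n)^{20}$ facets may be needed (Theorem \ref{main}). We also determine, up to logarithmic factors, the worst case of Yannakakis' clique--stable set separation problem on comparability graphs (Corollary \ref{summary}). We reduce both problems to bipartite graphs by splitting every element into a down copy and an up copy. This destroys every $X$, so the equivalence of Hibi and Li applies to the resulting polytopes. The lower bound then comes from graphs too sparse to profit from inserted centres. These graphs are random, and the exact exponent of the extension complexity, which lies between $3/2$ and $2$, is not determined here.

\section{The number of sets separating chains from antichains}
Let $P$ be a finite poset. Chains are assumed to be nonempty. A family $\Tc$ of subsets of $P$ {\em separates} $P$ if, for every chain $K$ and every antichain $A$ with $K\cap A=\emptyset$, some $T\in\Tc$ satisfies $K\subset T$ and $T\cap A=\emptyset$. Let $\sigma(P)$ be the least size of such a family. These families are the clique--stable set separators \cite{Yann, BLT} of the comparability graph of $P$. For arbitrary graphs, separators can need superpolynomial size \cite{Goos}.

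Let $G$ be a bipartite graph with vertex set $V=V_{-}\cup V_{+}$ and edge set $E$. We write $N(x)$ for the set of neighbours of $x$, and $N(C)=\bigcup_{c\in C}N(c)$. A set of vertices is {\em stable} if it contains no edge. A family $\Tc$ of subsets of $V$ {\em separates} $G$ if, for every edge $e$ and every stable set $S$ with $e\cap S=\emptyset$, some $T\in\Tc$ satisfies $e\subset T$ and $T\cap S=\emptyset$. Let $\tau(G)$ be the least size of such a family.

Let $P_{G}$ be the poset on $V$ in which $x<y$ means that $x\in V_{-}$, $y\in V_{+}$ and $xy\in E$. Its antichains are the stable sets of $G$, so $\tau(G)\le\sigma(P_{G})$.

\begin{Lemma}
\label{blocks}
If $|V_{-}|\le n$ and $|V_{+}|\le n$, then $\tau(G)\le 2n^{3/2}+n$.
\end{Lemma}

\begin{proof}
Put $h=\lceil\sqrt n\,\rceil$ and divide $V_{-}$ into at most $h$ blocks of size at most $h$. Take the following sets:
\begin{itemize}
\item $\{y\}\cup(N(y)\cap B)$, where $y\in V_{+}$ and $B$ is a block;
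\item $\{x\}\cup N(x')$, where $x\ne x'$ belong to the same block.
\end{itemize}
There are at most $n(2h-1)\le 2n^{3/2}+n$ of them. Let $xy$ be an edge disjoint from a stable set $S$, with $x$ in the block $B$. If $N(y)\cap B$ misses $S$, then the first set contains $xy$ and misses $S$. Otherwise choose $x'\in N(y)\cap B\cap S$. Then the second set contains $xy$ and misses $S$.
\end{proof}

\begin{Corollary}
\label{upper}
Every poset $P$ with $n$ elements satisfies $\sigma(P)\le 2n^{3/2}+3n$.
\end{Corollary}

\begin{proof}
Split each $x\in P$ into a down copy $x^{-}$ and an up copy $x^{+}$, and let $G$ have the edges $x^{-}y^{+}$ with $x<y$. For each member $T$ of the family given by Lemma \ref{blocks}, put
\[
T^{*}=\{z: z\le x \text{ for some } x^{-}\in T\}\cup\{z: z\ge y\text{ for some } y^{+}\in T\}.
\]
We claim that these sets, together with the $2n$ sets $\{z:z\le x\}$ and $\{z:z\ge x\}$, separate $P$.

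Let a chain $K$ be disjoint from an antichain $A$. Put $I=\{z: z<a\text{ for some }a\in A\}$ and $J=I\cup A$. Both sets are closed downward, and $I\cap A=\emptyset$. If $K\subset I$, use $\{z:z\le\max K\}$. If $K\cap J=\emptyset$, use $\{z:z\ge\min K\}$.

In the remaining case let $x=\max(K\cap I)$ and $y=\min(K\setminus J)$. These are consecutive elements of $K$, with $x<y$. The set
\[
S=\{z^{-}:z\notin I\}\cup\{z^{+}:z\in J\}
\]
is stable in $G$, because $z<z'\in J$ implies $z\in I$. It misses the edge $x^{-}y^{+}$. If $T$ contains this edge and misses $S$, then $K\subset T^{*}\subset I\cup(P\setminus J)=P\setminus A$.
\end{proof}

Our next aim is to show that the exponent $3/2$ cannot be lowered. For the rest of this section, $n$ is larger than a suitable absolute constant, logarithms are natural, and
\[
L=\lceil\log n\rceil,\qquad m=L^{5},\qquad m\le D\le\sqrt n/L^{3},\qquad s=4n/D,
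\]
where $D$ is any real number in the stated range. Thus
\begin{equation}
\label{sizes}
s\ge 4L^{6}D\ge 8mD\ge 8m^{2}.
\end{equation}
A bipartite graph on $n$ vertices is called {\em $D$-sparse} if
\begin{enumerate}
\item[(S1)] every vertex has at most $D$ neighbours;
\item[(S2)] any two distinct vertices have at most $L$ common neighbours;
\item[(S3)] every set $W$ of at most $s$ vertices contains at most $L|W|$ edges.
\end{enumerate}

\begin{Lemma}
\label{random}
Let $|V_{-}|=\lfloor n/2\rfloor$ and $|V_{+}|=\lceil n/2\rceil$, and choose each edge between $V_{-}$ and $V_{+}$ independently with probability $p=D/n$. With probability tending to $1$ as $n\to\infty$, the resulting graph is $D$-sparse and has at least $nD/5$ edges.
\end{Lemma}

\begin{proof}
The expected degrees are $(1/2+o(1))D$, and the expected number of edges is $(1/4+o(1))nD$. Since $D\ge L^{5}$, Chernoff's inequality gives (S1) and the bound on the number of edges. Condition (S2) fails with probability at most $n^{2}(np^{2})^{L}\le n^{2}L^{-6L}=o(1)$.

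A set of $w\le s$ vertices contains at most $w^{2}/4$ possible edges, and $wp\le4$. Hence it contains at least $Lw$ edges with probability at most $(ewp/(4L))^{Lw}\le(e/L)^{Lw}$. There are at most $n^{w}\le e^{Lw}$ such sets. So (S3) fails with probability at most $\sum_{w\ge1}(e^{2}/L)^{Lw}=o(1)$.
\end{proof}

Call $W\subset V$ {\em scattered} if every vertex of $G$ has at most $5L$ neighbours in $W$. Subsets of scattered sets are scattered. Part (b) of the next lemma describes a set by a few neighbourhoods, in the spirit of the method of Kleitman and Winston \cite{KW}.

\begin{Lemma}
\label{centres}
Let $G$ be $D$-sparse.
\begin{enumerate}
\item[(a)] If $|W|\le s/2$, then at most $|W|$ vertices have $5L$ or more neighbours in $W$.
\item[(b)] If $U\subset V$ has no scattered subset of size $m$, then $U\subset W\cup N(C)$ for some $W,C\subset V$ with $|W|\le m$ and $|C|\le m$.
\end{enumerate}
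\end{Lemma}

\begin{proof}
(a) We may assume $W\ne\emptyset$. If $C$ consisted of $|W|$ such vertices, then $W\cup C$ would have at most $2|W|\le s$ vertices and at least $5L|W|/2$ edges. This contradicts (S3).

(b) Let $W$ be a maximal scattered subset of $U$, so that $|W|<m$. Let $C$ be the set of vertices with exactly $5L$ neighbours in $W$. By maximality, every vertex of $U\setminus W$ has a neighbour in $C$. By (a), $|C|\le m$.
\end{proof}

We also need a stable set that meets many prescribed sets. For graphs of bounded degree this is the problem of independent transversals; see \cite{Haxell}. Here the degrees may be large, and we argue directly.

\begin{Lemma}
\label{transversal}
Let $H$ be a graph in which every nonempty subgraph has a vertex of degree at most $7L$. Suppose that at most $n^{2}$ pairs $(W,C)$ of disjoint vertex sets are given, such that $|W|\ge m-2$ and every vertex outside $C$ has at most $10L$ neighbours in $W$. Then $H$ has a stable set that meets $W\cup C$ for each of these pairs.
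\end{Lemma}

\begin{proof}
Order the vertices so that each has at most $7L$ earlier neighbours. Declare each vertex {\em active} independently with probability $\theta=1/(14L)$. Going through the vertices in order, put a vertex into $S$ if it is active and has no earlier neighbour in $S$. Then $S$ is stable.

Fix a pair $(W,C)$. For $x\in W$, let $B_{x}$ consist of $x$ and its earlier neighbours outside $C$. If $x$ is the only active vertex of $B_{x}$, then either $x\in S$ or some vertex of $C$ lies in $S$. This event has probability at least $\theta(1-\theta)^{7L}\ge1/(28L)$.

Each $B_{x}$ has at most $8L$ vertices, and each vertex lies in at most $11L$ of the sets $B_{x}$. We can therefore choose greedily at least $(m-2)/(88L^{2})$ pairwise disjoint sets $B_{x}$. The corresponding events are independent. Hence $S$ misses $W\cup C$ with probability at most
\[
\exp\Bigl(-\frac{L^{5}-2}{2464\,L^{3}}\Bigr)<\frac1{n^{2}},
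\]
and a union bound finishes the proof.
\end{proof}

We can now prove that a sparse graph needs nearly one separating set per edge.

\begin{Theorem}
\label{lower}
If $G$ is $D$-sparse, then $\tau(G)\ge|E|/(5L^{16})$.
\end{Theorem}

\begin{proof}
Let $\Tc$ be a family of $r<|E|/(5L^{16})$ subsets of $V$. We will find an edge $uv$ and a stable set $S$ with $u,v\notin S$ such that $S$ meets every member of $\Tc$ containing $uv$. Then $\Tc$ does not separate $G$.

\smallskip
{\bf (Step 1: centres)}
We construct an auxiliary graph $F$ on $V$, starting with no edges. Write $F(c)$ for the set of neighbours of $c$ in $F$. At every stage let
\[
Z=\{c\in V:|F(c)|>D\}.
\]
The words ``neighbour'' and ``scattered'', and the symbol $N$, continue to refer to $G$.

Initially no member of $\Tc$ is marked. Suppose that there is an unmarked $T$ such that $T\setminus Z$ has no scattered subset of size $m$. By Lemma \ref{centres}(b), choose $W_{T}$ and $C_{T}$ of size at most $m$ with
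\begin{equation}
\label{cover}
T\setminus Z\subset W_{T}\cup N(C_{T}).
\end{equation}
Mark $T$, add to $F$ all pairs of distinct vertices of $C_{T}$, and update $Z$. Repeat this as long as possible. Since $Z$ only grows, (\ref{cover}) remains true.

From now on $F$ and $Z$ have their final values, and $T'=T\setminus Z$. For every unmarked $T$, the set $T'$ has a scattered subset of size $m$. Moreover,
\begin{equation}
\label{degrees}
\sum_{c\in V}|F(c)|\le m^{2}r,\qquad |Z|\le m^{2}r/D.
\end{equation}
For a marked $T$, call $c\in C_{T}$ a {\em centre} of $T$ if $|N(c)\cap T'|\ge m$. Let $R_{T}$ be the set of vertices of $T'$ adjacent to no centre of $T$. By (\ref{cover}),
\[
|R_{T}|\le m+m^{2}\le2m^{2}.
\]
Finally, call a member $T$ of $\Tc$ {\em small} if $|T'|\le s$, and {\em large} otherwise.

\smallskip
{\bf (Step 2: the edge)}
We discard four kinds of edges of $G$.
\begin{enumerate}
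\item[(1)] {\em Edges that meet $Z$.} By (S1) and (\ref{degrees}), there are at most $m^{2}r$ of them.

\item[(2)] {\em Edges whose ends can be named $u,v$ so that $|F(c)\cap N(v)|\ge5L$ for some $c\in N(u)\setminus(Z\cup\{v\})$.} Fix $c\notin Z$. Since $|F(c)|\le D\le s/2$, Lemma \ref{centres}(a) leaves at most $|F(c)|$ choices for $v$. As $v\ne c$, (S2) then leaves at most $L$ choices for $u$. By (\ref{degrees}), there are at most $Lm^{2}r$ such edges.

\item[(3)] {\em Edges that, for some marked $T$, lie in $T'$, have an end in $R_{T}$, and have no end that is a centre of $T$.} Fix $T$. By (S3) and (\ref{sizes}), at most $2Lm^{2}$ edges lie inside $R_{T}$. If $u\in R_{T}$ and $v\in T'\setminus R_{T}$, then $v$ is a common neighbour of $u$ and a centre of $T$, and this centre differs from $u$. By (S2), this accounts for at most $2m^{2}\cdot m\cdot L$ edges. In all there are at most $4Lm^{3}r$ edges of this kind.

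\item[(4)] {\em Edges that lie in $T'$ for more than $s/(4m)$ small members $T$.} By (S3), each such $T'$ contains at most $Ls$ edges. So there are at most $4Lmr$ edges of this kind.
\end{enumerate}
The number of discarded edges is at most
\[
(m^{2}+Lm^{2}+4Lm^{3}+4Lm)\,r\le5Lm^{3}r=5L^{16}r<|E|.
\]
Fix an edge $uv$ that has not been discarded.

\smallskip
{\bf (Step 3: the large members)}
There is a scattered set $Q_{0}\subset V\setminus Z$ such that $|Q_{0}|\le s/2$ and $|Q_{0}\cap T|\ge m$ for every large $T$.

To see this, put each vertex of $V\setminus Z$ into $Q_{0}$ independently with probability $1/D$. The expected size of $Q_{0}$ is at most $s/4$, so $|Q_{0}|\le s/2$ with probability at least $1/2$. By (S1), $Q_{0}$ fails to be scattered with probability at most $n/(5L)!$. For a large $T$, the expectation of $|Q_{0}\cap T|$ is at least $8m$ by (\ref{sizes}). By Chernoff's inequality, $|Q_{0}\cap T|<m$ with probability at most $e^{-m}$. Since $n/(5L)!+n^{2}e^{-m}<1/2$, a suitable $Q_{0}$ exists.

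\smallskip
{\bf (Step 4: the targets)}
Let $T\in\Tc$ contain $uv$. By (1), $u,v\in T'$. We choose one or two subsets of $T'$ of size $m$, called the {\em targets} of $T$.
\begin{enumerate}
\item[(i)] If $T$ is large, take a subset of $Q_{0}\cap T$.
\item[(ii)] If $T$ is small and unmarked, take a scattered subset of $T'$.
\item[(iii)] If $T$ is small and marked and has a centre $c\in\{u,v\}$, take a subset of $N(c)\cap T'$.
\item[(iv)] Otherwise $T$ is small and marked, and neither $u$ nor $v$ is a centre of $T$. By (3), $T$ has centres $c\in N(u)$ and $c'\in N(v)$. They are distinct because $G$ is bipartite, so $cc'$ is an edge of $F$. Take one subset of $N(c)\cap T'$ and one of $N(c')\cap T'$.
\end{enumerate}
The targets in (i) and (ii) are scattered. A target in (iii) or (iv) was chosen in the neighbourhood of one vertex, which we call its centre. By (S2), every other vertex has at most $L$ neighbours in that target.

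Let $Q$ be the union of all targets, with $u$ and $v$ removed. Then $Q\cap Z=\emptyset$, and (4) gives
\[
|Q|\le|Q_{0}|+2m\cdot\frac{s}{4m}\le s.
\]

\smallskip
{\bf (Step 5: the stable set)}
Let $H$ be the graph on $Q$ formed by the edges of $G$ inside $Q$ and the edges of $F$ between $N(u)\cap Q$ and $N(v)\cap Q$. The sets $N(u)$ and $N(v)$ are disjoint, and $Q$ misses $Z\cup\{u,v\}$. So, by (2), each vertex of $H$ lies on fewer than $5L$ of the edges taken from $F$.

Together with (S3), this shows that every nonempty subgraph of $H$ has a vertex of degree at most $2L+5L$. It also shows that, for each target, every vertex of $H$ other than its centre has at most $10L$ neighbours in $H$ belonging to that target.

For each target form the pair $(W,C)$, where $W$ is the target with $u,v$ removed, and $C$ consists of its centre if it has a centre lying in $Q$, and is empty otherwise. There are at most $2r\le n^{2}$ pairs. Lemma \ref{transversal} gives a stable set $S$ of $H$ that meets every $W\cup C$. In particular $S$ is stable in $G$ and $u,v\notin S$.

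In cases (i), (ii) and (iii) we have $C=\emptyset$, so $S$ meets $T$. In case (iv), $S$ cannot contain both $c$ and $c'$, since they are adjacent in $H$ whenever both lie in $Q$. Hence $S$ meets at least one of the two targets of $T$. Thus $S$ meets every member of $\Tc$ containing $uv$.
\end{proof}

\section{Extension complexity}
The {\em extension complexity} $\xc(\Pc)$ of a polytope $\Pc$ is the least number of facets of a polytope that has $\Pc$ as an affine image. It does not increase on passing to a face or to an affine image.

With the convention of \cite{HL}, the order and chain polytopes of $P$ are
\begin{align*}
\Oc(P)&=\{a\in[0,1]^{P}: a_{x}\ge a_{y}\text{ whenever }x\le y\},\\
\Cc(P)&=\Bigl\{a\in[0,1]^{P}:\sum_{x\in K}a_{x}\le1\text{ for every chain }K\Bigr\}.
\end{align*}
The vertices of $\Cc(P)$ are the indicator vectors $\rho(A)$ of the antichains $A$ (\cite[Theorem 2.2]{Stanley}). So $\Cc(P)$ is the stable set polytope of the comparability graph of $P$, and $\Cc(P_{G})$ is that of $G$.

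The poset $P_{G}$ contains no $X$. Part (a) below is the corresponding case of the theorem of Hibi and Li \cite{HL}, and parts (b) and (c) reduce all posets to this case.

\begin{Lemma}
\label{reduction}
Let $P$ be a poset with $n$ elements.
\begin{enumerate}
\item[(a)] For every bipartite graph $G$, the polytopes $\Oc(P_{G})$ and $\Cc(P_{G})$ are unimodularly equivalent.
\item[(b)] $\xc(\Oc(P))\le\xc(\Cc(P_{G}))$ for some bipartite graph $G$ on $2n$ vertices.
\item[(c)] $\xc(\Cc(P))\le\xc(\Cc(P_{G}))$ for some bipartite graph $G$ on $4n$ vertices.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Replace $a_{x}$ by $1-a_{x}$ for $x\in V_{-}$. This preserves the unit cube and turns $a_{x}\ge a_{y}$ into $a_{x}+a_{y}\le1$.

(b) Let $G$ have the vertices $x^{-},x^{+}$ for $x\in P$ and the edges $x^{-}y^{+}$ for $x\le y$. The face of $\Oc(P_{G})$ on which $a_{x^{-}}=a_{x^{+}}$ for all $x$ is a copy of $\Oc(P)$. Now apply (a).

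(c) Form a poset $P'$ by replacing each $x\in P$ with a chain $x_{0}<x_{1}$, and setting $x_{1}<y_{0}$ whenever $x<y$. The linear map $a\mapsto(a_{x_{0}}-a_{x_{1}})_{x\in P}$ sends $\Oc(P')$ into $\Cc(P)$. For an antichain $A$, the indicator vector of
\[
\{x_{0}:x\in A\}\cup\{y_{0},y_{1}: y<x\text{ for some }x\in A\}
\]
lies in $\Oc(P')$ and is sent to $\rho(A)$. So the map is onto, and we apply (b) to $P'$.
\end{proof}

The next lemma is the rectangle covering bound of Yannakakis \cite{Yann}, in the form that we need.

\begin{Lemma}
\label{covering}
Every bipartite graph $G$ satisfies $\xc(\Cc(P_{G}))\ge\tau(G)$.
\end{Lemma}

\begin{proof}
Let an affine map send a polytope $\Qc$ onto $\Cc(P_{G})$. For an edge $e=xy$, let $\Qc_{e}$ be the preimage in $\Qc$ of the face $a_{x}+a_{y}=1$. It is a face of $\Qc$. For a facet $\Fc$ of $\Qc$, let $T_{\Fc}$ be the union of the edges $e$ with $\Qc_{e}\subset\Fc$.

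Let $S$ be stable, and choose a preimage $z\in\Qc$ of $\rho(S)$. Then $z\in\Qc_{e}$ exactly when $e$ meets $S$. If $e\cap S=\emptyset$, then some facet $\Fc\supset\Qc_{e}$ does not contain $z$. Hence $e\subset T_{\Fc}$, and no edge used to form $T_{\Fc}$ meets $S$. Thus the sets $T_{\Fc}$ separate $G$.
\end{proof}

We are ready to answer the question raised in the Introduction.

\begin{Theorem}
\label{main}
For every sufficiently large $n$ there is a bipartite graph $G$ on $n$ vertices such that
\[
\xc(\Oc(P_{G}))=\xc(\Cc(P_{G}))\ge\tau(G)\ge\frac{n^{3/2}}{(\log n)^{20}}.
\]
\end{Theorem}

\begin{proof}
Take $D=\sqrt n/L^{3}$. Lemma \ref{random} gives a $D$-sparse graph $G$ with at least $n^{3/2}/(5L^{3})$ edges. By Theorem \ref{lower},
\[
\tau(G)\ge\frac{n^{3/2}}{25L^{19}}\ge\frac{n^{3/2}}{(\log n)^{20}}
\]
for large $n$. Lemmas \ref{reduction}(a) and \ref{covering} give the rest.
\end{proof}

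The polytope $\Cc(P_{G})$ has at most $2n+|E|$ facets. Hence, for the random graphs of Lemma \ref{random} and any $L^{5}\le D\le\sqrt n/L^{3}$, with probability tending to $1$ no lifting reduces the number of facets by more than a factor $O((\log n)^{16})$. Dense random graphs behave very differently.

\begin{Example}
\label{dense}
Let $G$ be a bipartite graph on $n$ vertices in which every stable set has at most $b$ vertices on one of the two sides, where $b\ge1$. We show that
\[
\xc(\Cc(P_{G}))=O(nb^{3}\log n).
\]
By Yannakakis' factorization theorem \cite{Yann}, the extension complexity of a polytope is at most the nonnegative rank of the matrix of slacks of its vertices in any system of inequalities defining it. The inequalities $0\le a_{x}\le1$ contribute at most $2n$ to this rank. The slack of $\rho(S)$ at an edge is $1$ if the edge misses $S$, and $0$ otherwise. So it suffices to list $O(nb^{3}\log n)$ sets of edges such that, for every stable $S$, the edges missing $S$ form a disjoint union of listed sets. By symmetry we need only treat those $S$ with $|S\cap V_{+}|\le b$.

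We use a family of perfect hash functions \cite{FK}. A random map from $V_{+}$ to $b^{2}$ classes is injective on a given set of at most $b$ vertices with probability at least $1/2$. Hence there are $O(b\log n)$ partitions of $V_{+}$ into at most $b^{2}$ classes such that each of these sets meets every class of some partition at most once. For each class $R$ of each partition, list
\begin{itemize}
\item the set $E(x,R)$ of edges from $x$ to $R$, for each $x\in V_{-}$;
\item the set $E'(y,R)$ of edges from $N(y)$ to $R\setminus\{y\}$, for each $y\in R$.
\end{itemize}
This gives at most $nb^{2}+n$ sets per partition.

Given $S$, choose a partition whose classes meet $S$ at most once. If $R\cap S=\emptyset$, then the edges that meet $R$ and miss $S$ are partitioned by the sets $E(x,R)$ with $x\notin S$. If $R\cap S=\{y\}$, then they are partitioned by $E'(y,R)$ and the sets $E(x,R)$ with $x\notin S\cup N(y)$. This proves the bound.

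Now choose each edge between two sides of size $n/2$ independently with probability $1/2$. A stable set with $b=\lceil3\log_{2}n\rceil$ vertices on each side exists with probability at most $n^{2b}2^{-b^{2}}=o(1)$. Thus, with probability tending to $1$, the polytope $\Cc(P_{G})$ has $\Theta(n^{2})$ facets and extension complexity $O(n(\log n)^{4})$.
\end{Example}

\begin{Corollary}
\label{summary}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] The largest value of $\sigma(P)$ over posets with $n$ elements lies between $n^{3/2}/(\log n)^{20}$ and $2n^{3/2}+3n$. In particular it is $n^{3/2+o(1)}$.
\item[(ii)] The largest values of $\xc(\Oc(P))$ and of $\xc(\Cc(P))$ over posets with $n$ elements both lie between $n^{3/2}/(\log n)^{20}$ and $O(n^{2}/\log n)$.
\item[(iii)] Some perfect graph on $n$ vertices has a stable set polytope of extension complexity at least $n^{3/2}/(\log n)^{20}$.
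\end{enumerate}
\end{Corollary}

\begin{proof}
The lower bounds follow from Theorem \ref{main}, since $\sigma(P_{G})\ge\tau(G)$ and bipartite graphs are perfect. The upper bound in (i) is Corollary \ref{upper}. The upper bound in (ii) follows from Lemma \ref{reduction} and the theorem of \cite{AFFHM} that the stable set polytope of a bipartite graph on $n$ vertices has extension complexity $O(n^{2}/\log n)$.
\end{proof}

By Lemma \ref{blocks}, the bound of Lemma \ref{covering} cannot give an exponent above $3/2$. We expect that neither exponent in (ii) is the true one.

\begin{Conjecture}
There is an $\varepsilon>0$ such that, for all sufficiently large $n$,
\begin{enumerate}
\item[(a)] some poset $P$ with $n$ elements has $\xc(\Cc(P))\ge n^{3/2+\varepsilon}$;
\item[(b)] every poset $P$ with $n$ elements has $\xc(\Cc(P))\le n^{2-\varepsilon}$.
\end{enumerate}
\end{Conjecture}

\end{document}
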